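\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fka}{\mathfrak a}
\newcommand{\fkc}{\mathfrak c}
\newcommand{\calX}{\mathcal X}
\newcommand{\calY}{\mathcal Y}
\newcommand{\calP}{\mathcal P}
\newcommand{\rmQ}{\mathrm Q}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
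\newcommand{\eps}{\varepsilon}

\title[Reflexive birational extensions]{Reflexivity of birational extensions and the Gorenstein condition over arbitrary commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goto, Isobe, and Kumashiro proved that, over a one-dimensional Cohen--Macaulay local ring, the map $I\mapsto I:I$ from regular trace ideals to birational extensions is surjective only if the ring is Gorenstein or belongs to one extremal family. We extend this dichotomy to all commutative rings. For Mori rings, and in particular for all Noetherian rings, we give necessary and sufficient conditions both for surjectivity and for bijectivity. Surjectivity is also characterized for all integrally closed rings. Examples show that for general rings the dichotomy does not imply surjectivity, and that surjectivity does not force all intermediate modules to be reflexive.
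\end{abstract}

\maketitle

{\footnotesize \tableofcontents}

\section{Introduction}

The subject of this paper is the class of commutative rings over which every birational extension with regular conductor is reflexive. Let $R$ be a commutative ring, $W$ its set of non-zerodivisors, and $\rmQ(R)$ its total ring of fractions. An ideal $I$ is \emph{regular} if it meets $W$, and a regular ideal is a \emph{trace ideal} exactly when $R:I=I:I$ in $\rmQ(R)$ (\cite[Corollary 2.2]{GIK}). Following \cite{GIK}, we write $\calX_R$ for the set of regular trace ideals, and $\calY_R$ for the set of rings $A$ with $R\subseteq A\subseteq \rmQ(R)$ and $aA\subseteq R$ for some $a\in W$. There are maps
$$\rho:\calX_R\to\calY_R,\quad \rho(I)=I:I,\qquad\qquad \eta:\calY_R\to\calX_R,\quad \eta(A)=R:A,$$
and $\rho$ is surjective if and only if $A=R:(R:A)$ for all $A\in\calY_R$. Our starting point is the main theorem of Goto, Isobe, and Kumashiro.

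\begin{thm}[{\cite[Theorem 5.2]{GIK}}]\label{GIK}
For a one-dimensional Cohen--Macaulay local ring $(R,\m)$, the map $\rho$ is surjective if and only if it is bijective. This happens if and only if either $R$ is Gorenstein, or $B=\m:\m$ is a DVR with maximal ideal $\m$ and no field lies strictly between $R/\m$ and $B/\m$.
\end{thm}

For domains, the correspondence between reflexive trace ideals and reflexive overrings goes back to Barucci \cite{Bar}. Since \cite{GIK}, reflexive birational extensions have been studied in \cite{CDG, DMS, Dey, EG}, mostly in dimension one. The stronger requirement that all regular ideals be reflexive is classical (\cite{Bas, Baz, H}). In particular, Bazzoni \cite{Baz} proved that a local domain $R$ which is not a field has this property if and only if $\rmQ(R)/R$ has simple essential socle and $R/aR$ satisfies AB-5$^*$ for all $a\ne0$. We know of no earlier extension of Theorem \ref{GIK} beyond Cohen--Macaulay rings of dimension one.

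To remove the hypotheses on $R$, we need general forms of the two alternatives in Theorem \ref{GIK}. Let $(R,\m)$ be a local ring, not necessarily Noetherian. An $R$-module is \emph{cocyclic} if it embeds into the injective envelope of $R/\m$, that is, if it is zero or has simple essential socle. When $R$ is Cohen--Macaulay of dimension one, $A/R$ is cocyclic for all $A\in\calY_R$ if and only if $R$ is Gorenstein. We call a ring extension $R\subseteq A$ \emph{extremal} if there is an intermediate local ring $V$, possibly equal to $R$, whose maximal ideal is $\m$ and which satisfies the following.
\begin{enumerate}[{\rm (i)}]
\item Every $y\in A\setminus V$ is a unit of $A$, and $y^{-1}\in V$.
\item No field lies strictly between $R/\m$ and $V/\m$.
\end{enumerate}
If $A$ is integral over $R$, then (i) says that $A=V$, as in Theorem \ref{GIK}. If $A$ is a field, then $V$ is a valuation ring, and $R$ is a pseudo-valuation domain in the sense of \cite{HH}.

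A \emph{Mori ring} is a ring with the ascending chain condition on regular reflexive ideals (see \cite{GRR}). Noetherian rings and Krull domains are Mori rings. Sections 2, 3, and 4 lead to the following result.

\begin{thm}[Theorem \ref{general}]
Let $R$ be any commutative ring and suppose that $\rho$ is surjective. Then the following hold for all $A\in\calY_R$ and $\m\in\Max R$ with $R_\m\ne A_\m$.
\begin{enumerate}[{\rm (a)}]
\item There is $s\in R\setminus\m$ such that $sA_\n\subseteq R_\n$ for all $\n\in\Max R\setminus\{\m\}$.
\item $A_\m/R_\m$ is cocyclic, or $R_\m\subseteq A_\m$ is extremal.
\end{enumerate}
The converse holds if $R$ is a Mori ring or is integrally closed in $\rmQ(R)$.
\end{thm}

Condition (a) is a counterpart of Heinzer's theorem \cite{H} that a domain whose nonzero ideals are all reflexive is h-local.

For Mori rings, we show in Section 5 that surjectivity can be tested on prime ideals. In the Noetherian case the answer is as follows.

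\begin{thm}[Corollary \ref{noeth}, Theorem \ref{bij}]
Let $R$ be a Noetherian ring. Then $\rho$ is surjective if and only if every regular prime ideal $\p$ with $\depth R_\p=1$ satisfies one of the following.
\begin{enumerate}[{\rm (i)}]
\item $R_\p$ is a DVR.
\item $\p$ is maximal and $\Ext^1_R(R/\p,R)$ has length one.
\item $\p$ is maximal, $(\p:\p)/\p$ is a field, and no field lies strictly between $R/\p$ and $(\p:\p)/\p$.
\end{enumerate}
The map $\rho$ is bijective if and only if, in addition, every regular prime ideal is maximal.
\end{thm}

Thus, among Noetherian local rings of positive depth, the rings in Theorem \ref{GIK} are the only ones for which $\rho$ is bijective. The failure of bijectivity in the two-dimensional example \cite[Example 2.10]{GIK} is an instance of this. In contrast, (ii) and (iii) occur in every positive dimension.

We do not obtain a necessary and sufficient condition valid for all commutative rings. The case left undecided is that of a non-extremal extension for which $A_\m/R_\m$ is cocyclic of infinite length. In Section 6 we disprove the two natural guesses for this case. Conditions (a) and (b) do not suffice, even for one-dimensional local domains. On the other hand, the modules between $R$ and $A$ need not all be reflexive, even if $\rho$ is bijective.

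All rings are commutative, and local rings need not be Noetherian. For $R$-submodules $M,N$ of an extension ring $A$, we put $M:_AN=\{x\in A\mid xN\subseteq M\}$, and we omit the subscript when $A=\rmQ(R)$. A regular fractional ideal $M$ is \emph{reflexive} if $M=R:(R:M)$. Every regular fractional ideal of the form $R:N$ is reflexive. Length is denoted by $\ell_R$. Numbered references to \cite{GIK} follow the arXiv version.

\section{Conductors of intermediate rings}

Let $R\subseteq A$ be a ring extension, not necessarily birational, and let $[R,A]$ be the set of intermediate rings. The conductor of $T\in[R,A]$ is
$$\fkc(T)=R:_AT=(0):_R(T/R).$$
It is an ideal of both $R$ and $T$.

\begin{defn}
The extension $R\subseteq A$ is \emph{separated} if distinct members of $[R,A]$ have distinct conductors. It is \emph{valuative} if every $y\in A\setminus R$ is a unit of $A$ with $y^{-1}\in R$.
\end{defn}

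If $R\subseteq A$ is separated, then so is $R\subseteq T$ for each $T\in[R,A]$. If $R\subseteq A$ is valuative, then all non-units of $A$ lie in $R$. Hence, in a valuative extension, \emph{an element $u\in R$ which does not annihilate $A/R$ is a unit of $A$}.

\begin{lem}\label{closed}
The following conditions are equivalent.
\begin{enumerate}[{\rm (1)}]
\item $R\subseteq A$ is separated.
\item $\fkc(T)\ne\fkc(T')$ whenever $T\subsetneq T'$ in $[R,A]$.
\item $T=R:_A\fkc(T)$ for all $T\in[R,A]$.
\end{enumerate}
\end{lem}

\begin{proof}
Only (2) $\Rightarrow$ (3) needs proof. Put $C=\fkc(T)$. If $xC\subseteq R$, then $xCT=xC\subseteq R$, so $xC\subseteq C$. Thus $R:_AC=C:_AC$ is a ring. It contains $T$ and has conductor $C$, so it equals $T$.
\end{proof}

\begin{prop}\label{translate}
The following assertions hold.
\begin{enumerate}[{\rm (1)}]
\item $\rho$ is surjective if and only if $R\subseteq A$ is separated for all $A\in\calY_R$.
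\item $\rho$ is injective if and only if every $I\in\calX_R$ is reflexive.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By \cite[Proposition 2.9]{GIK}, $\rho$ is surjective if and only if $\eta$ is injective. Now $\eta(A)=\fkc(A)$ and $[R,A]\subseteq\calY_R$ for $A\in\calY_R$, and any two members of $\calY_R$ lie in their compositum, which belongs to $\calY_R$.

(2) For $I\in\calX_R$, the ideal $\eta(\rho(I))=R:(R:I)$ belongs to $\calX_R$ and has the same image as $I$ under $\rho$. If $I$ is reflexive, it is recovered from $\rho(I)$ by applying $\eta$.
\end{proof}

We use the following result of Ferrand and Olivier \cite[Lemme 1.2]{FO}. If $k$ is a field and $k\subsetneq\Lambda$ is a ring extension without proper intermediate rings, then $\Lambda$ is $k[Y]/(Y^2)$, $k\times k$, or a finite field extension of $k$.

\begin{lem}\label{minimal}
Let $R\subsetneq S$ be a ring extension and suppose that $\m\in\Max R$ is an ideal of $S$. Then the following conditions are equivalent, and they imply $\ell_R(S/R)<\infty$.
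\begin{enumerate}[{\rm (1)}]
\item $R\subseteq S$ is separated.
\item $[R,S]=\{R,S\}$.
\item Either $\ell_R(S/R)=1$, or $S/\m$ is a field and no field lies strictly between $R/\m$ and $S/\m$.
\end{enumerate}
\end{lem}

\begin{proof}
Every $T\in[R,S]$ other than $R$ has conductor $\m$, which gives (1) $\Leftrightarrow$ (2). The result just quoted gives (2) $\Rightarrow$ (3) and the finiteness. A field extension without proper intermediate fields is finite, so all its intermediate rings are fields. This gives (3) $\Rightarrow$ (2).
\end{proof}

The second half of the next proof is the classical argument for the $(u,u^{-1})$-lemma; see \cite[Theorem 67]{Kap}.

\begin{lem}\label{nosocle}
Suppose that $R\subseteq A$ is separated, and let $\m\in\Max R$ satisfy $R:_A\m=R$. Then $R_\m\subseteq A_\m$ is valuative.
\end{lem}

\begin{proof}
Let $T\in[R,A]$. If $r\in\fkc(R+\m T)$, then $rT\subseteq R:_A\m=R$. So the rings $R+\m T$ and $T$ have the same conductor, and $T=R+\m T$. Every member of $[R_\m,A_\m]$ is the localization of its inverse image in $A$. We may therefore assume that $(R,\m)$ is local, keeping only the hypothesis that $T=R+\m T$ for all $T\in[R,A]$. By Nakayama's lemma, $R$ is integrally closed in $A$.

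Let $y\in A\setminus R$. Since $y\in R+\m R[y]$, there is a relation $a_ny^n+\cdots+a_0=0$ with $a_i\in R$ in which some $a_i$ is a unit. Take one with $n$ least; then $n\ge1$. We have $a_n\in\m$, because $y$ is not integral over $R$. The element $b=a_ny$ is integral over $R$, so $b\in R$. If $b\in\m$, then
$$(b+a_{n-1})y^{n-1}+a_{n-2}y^{n-2}+\cdots+a_0=0$$
is a shorter relation with a unit coefficient. Hence $b$ is a unit of $R$, and $y^{-1}=a_nb^{-1}\in R$.
\end{proof}

\section{The case where $R$ is a local ring}

Throughout this section $(R,\m)$ is a local ring and $R\subseteq A$ is an arbitrary ring extension. We set $S=R:_A\m$, so that $S/R$ is the socle of $A/R$. A valuative extension is extremal, with $V=R$. The aim of the section is the following dichotomy.

\begin{thm}\label{local}
The following assertions hold.
\begin{enumerate}[{\rm (1)}]
\item If $R\subseteq A$ is separated, then $A/R$ is cocyclic or $R\subseteq A$ is extremal.
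\item If $R\subseteq A$ is extremal, or if $A/R$ is cocyclic of finite length, then $R\subseteq A$ is separated.
\end{enumerate}
\end{thm}

The main step is to show that a nonzero socle is essential, although no chain condition is available.

\begin{lem}\label{essential}
If $R\subseteq A$ is separated and $S\ne R$, then $S/R$ is essential in $A/R$.
\end{lem}

\begin{proof}
Suppose not. Then there is $y\in A\setminus R$ such that $(R+Ry)/R$ has zero socle. Put
$$M_d=R+Ry+\cdots+Ry^d\quad(d\ge0),\qquad I_d=M_{d-1}:_Ry^d\quad(d\ge1).$$
Then $M_d/M_{d-1}\cong R/I_d$ and $I_1\subseteq I_2\subseteq\cdots$, and $R/I_1$ has zero socle.

We claim that $I_d=I_1$ for all $d$. Otherwise, take the least $d$ with $I_d\ne I_1$, and choose $a\in I_d\setminus I_1$. The module $M_{d-1}/R$ is an iterated extension of copies of $R/I_1$, so it has zero socle. Put $z=ay\notin R$. Multiplying the relation $ay^d\in M_{d-1}$ by $a^{d-1}$, we obtain $z^d\in R+Rz+\cdots+Rz^{d-1}$. Thus $z$ is integral over $R$ and $R[z]\subseteq M_{d-1}$. Lemma \ref{nosocle}, applied to $R\subseteq R[z]$, gives $z^{-1}\in R$. As $z$ is integral, this forces $z\in R$, a contradiction.

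By the claim, $R[y]/R=\bigcup_dM_d/R$ has zero socle. Lemma \ref{nosocle} now gives $y^{-1}\in R$, and $y^{-1}\in\m$ since $y\notin R$. Hence $S=y(y^{-1}S)\subseteq Ry$. So $(R+Ry)/R$ contains the nonzero socle $S/R$, contrary to the choice of $y$.
\end{proof}

\begin{lem}\label{principal}
If $S/R$ is essential in $A/R$ and $\m S\not\subseteq\m$, then $R\subseteq A$ is valuative.
\end{lem}

\begin{proof}
There are $t\in\m$ and $x\in S$ with $tx=1$, and then $S=x(tS)\subseteq Rx$. Given $y\in A\setminus R$, choose $a\in R$ with $ay\in S\setminus R$, and write $ay=cx$ with $c\in R$. Since $\m x\subseteq R$, the element $c$ is a unit of $R$. Therefore $(c^{-1}ta)y=1$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{local}}]
(1) If $S=R$, the extension is valuative by Lemma \ref{nosocle}. Let $S\ne R$, so that $S/R$ is essential by Lemma \ref{essential}. By Lemma \ref{principal} we may assume $\m S\subseteq\m$. Then $S=\m:_A\m$ is a ring, and Lemma \ref{minimal} applies to $R\subsetneq S$. If $\ell_R(S/R)=1$, then $A/R$ is cocyclic.

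Otherwise $S/\m$ is a field and no field lies strictly between $R/\m$ and $S/\m$. Being finite over $R$, the ring $S$ is local with maximal ideal $\m$. It remains to show that $S\subseteq A$ is valuative.

Let $T\in[S,A]$ with $T\ne S$. The conductor $S:_AT$ is an ideal of $T$ contained in $\m\subseteq R$, so it equals $R:_AT$. It follows that $S\subseteq A$ is separated. Put $S'=S:_A\m$. If $\m S'\subseteq\m$, then $S'=S$, and Lemma \ref{nosocle} applies to $S\subseteq A$. If $\m S'\not\subseteq\m$, then $S'\ne S$, and Lemmas \ref{essential} and \ref{principal} apply to $S\subseteq A$. In both cases $S\subseteq A$ is valuative.

(2) Suppose that the extension is extremal, with intermediate ring $V$. For $y\in A\setminus V$ we have $y^{-1}\in\m$, and so
\begin{equation}\label{VinRy}
V=y(y^{-1}V)\subseteq Ry.
\end{equation}
Since $[R,V]=\{R,V\}$, every member of $[R,A]$ other than $R$ contains $V$.

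Let $T\subsetneq T'$ in $[R,A]$. We show that $\fkc(T)\ne\fkc(T')$. This is clear if $T=R$, so assume $V\subseteq T$. Take $y\in T'\setminus T$ and put $u=y^{-1}\in\m$. If $z\in T$ and $uz\notin\m$, then $uz$ has an inverse in $V$, and $y=z(uz)^{-1}\in T$, which is false. Hence $u\in\fkc(T)$. But $uy^2=y\notin R$, so $u\notin\fkc(T')$.

Now suppose that $A/R$ is nonzero, cocyclic, and of finite length. Then $R/\fkc(A)$ is an Artinian local ring, and $A/R$ embeds into the injective envelope $E$ of its residue field. By Matlis duality, $N=(0):_E((0):_RN)$ for every submodule $N$ of $E$. So Condition (3) of Lemma \ref{closed} holds.
\end{proof}

\begin{cor}\label{zerodivisor}
Suppose that $A/R$ is cocyclic or that $R\subseteq A$ is extremal. Then no element of $\m$ acts injectively on a nonzero submodule of $A/R$.
\end{cor}

\begin{proof}
This is clear when the socle is essential. That covers the cocyclic case and, by \eqref{VinRy}, the extremal case with $V\ne R$. Let the extension be valuative, and let $u\in\m$ and $y\in A\setminus R$. If $uy\in R$, then $u$ kills the class of $y$. Otherwise $u^{-1}=y(uy)^{-1}\in Ry$, and the class of $u^{-1}$ is nonzero and killed by $u$.
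\end{proof}

\section{Surjectivity of $\rho$ over an arbitrary ring}

In this section $R$ is any commutative ring. We prove the following.

\begin{thm}\label{general}
Consider the following conditions.
\begin{enumerate}[{\rm (1)}]
\item $\rho:\calX_R\to\calY_R$ is surjective.
\item For all $A\in\calY_R$ and $\m\in\Max R$ with $R_\m\ne A_\m$,
\begin{enumerate}[{\rm (a)}]
\item there is $s\in R\setminus\m$ such that $sA_\n\subseteq R_\n$ for all $\n\in\Max R\setminus\{\m\}$, and
\item $A_\m/R_\m$ is cocyclic, or $R_\m\subseteq A_\m$ is extremal.
\end{enumerate}
\end{enumerate}
Then {\rm (1)} implies {\rm (2)}, and {\rm (2)} implies $A/R\cong\bigoplus_{\m\in\Max R}A_\m/R_\m$ for all $A\in\calY_R$. Conditions {\rm (1)} and {\rm (2)} are equivalent if $R$ is a Mori ring or is integrally closed in $\rmQ(R)$.
\end{thm}

Conductors do not commute with localization in general, so the passage to Section 3 requires an argument.

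\begin{thm}\label{localglobal}
A ring extension $R\subseteq A$ is separated if and only if, for every $\m\in\Max R$ with $R_\m\ne A_\m$, the extension $R_\m\subseteq A_\m$ is separated and Condition {\rm (a)} holds at $\m$.
\end{thm}

\begin{proof}
Assume the local conditions. Let $T\in[R,A]$, and let $\m$ and $s$ be as in (a). If $r\in R$ and $rT_\m\subseteq R_\m$, then $srT\subseteq R$, since this holds at every maximal ideal. So $\fkc(T)_\m$ is the conductor of $R_\m\subseteq T_\m$. Hence $\fkc(T)$ determines $T_\m$ for all $\m$, and therefore it determines $T$.

Conversely, let $R\subseteq A$ be separated and put $X=A/R$. For $\m\in\Max R$ set
$$B(\m)=\{x\in A\mid sx\in R\text{ for some }s\in R\setminus\m\},\qquad J(\m)=\fkc(B(\m)).$$
Then $B(\m)\in[R,A]$, and $B(\m)/R$ is the kernel of $X\to X_\m$. By Lemma \ref{closed}, $B(\m)=R:_AJ(\m)$.

\begin{claim}\label{c1}
If $R:_A\m\ne R$, then there is $s\in R\setminus\m$ such that $sX\to X_\m$ is injective, and $R_\m\subseteq A_\m$ is separated.
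\end{claim}

\begin{proof}[Proof of Claim {\rm\ref{c1}}]
A nonzero element of $X$ killed by $\m$ does not vanish in $X_\m$. Thus $R:_A\m\not\subseteq B(\m)=R:_AJ(\m)$, and there is $s\in J(\m)\setminus\m$. If $sx$ vanishes in $X_\m$, then $x\in B(\m)/R$, so $sx=0$. This proves the first assertion.

Let $U\in[R_\m,A_\m]$, let $T$ be its inverse image in $A$, and put $T_0=R+sT\in[R,A]$. Then $(T_0)_\m=U$, and $T_0/R\subseteq sX$ embeds into $X_\m$. Hence $\fkc(T_0)$ is the inverse image in $R$ of the conductor of $R_\m\subseteq U$. So this conductor determines $T_0$, and with it $U$.
\end{proof}

If $R:_A\m=R$, then $R_\m\subseteq A_\m$ is valuative by Lemma \ref{nosocle}, hence separated by Theorem \ref{local}. So the localizations at all maximal ideals are separated, and Corollary \ref{zerodivisor} applies to each of them.

\begin{claim}\label{c2}
If $R:_A\m\ne R$, then {\rm (a)} holds at $\m$.
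\end{claim}

\begin{proof}[Proof of Claim {\rm\ref{c2}}]
Take $s$ as in Claim \ref{c1}. Let $\n\ne\m$ be maximal and choose $u\in\n\setminus\m$. Then $u$ acts injectively on $sX\subseteq X_\m$, hence on $sX_\n$. By Corollary \ref{zerodivisor}, $sX_\n=(0)$.
\end{proof}

It remains to prove (a) when $R:_A\m=R$ and $X_\m\ne(0)$. In this case $R_\m\subseteq A_\m$ is valuative. Write $B=B(\m)$ and $J=J(\m)$. Call a maximal ideal $\n\ne\m$ \emph{linked} if $X\otimes_RR_\m\otimes_RR_\n\ne(0)$.

If $\n\neq\m$ is not linked, then $B_\n=A_\n$, because $A/B$ embeds into $X_\m$. Hence $JA_\n\subseteq R_\n$. If $\n$ is linked, then no element outside $\n$ annihilates $X_\m$, so (a) fails at $\n$. By Claim \ref{c2} and Lemma \ref{nosocle}, $R_\n\subseteq A_\n$ is then valuative.

\begin{claim}\label{c3}
If $y\in A$ and $Jy+Jy^2\subseteq B$, then $y\in B$.
\end{claim}

\begin{proof}[Proof of Claim {\rm\ref{c3}}]
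As $B=R:_AJ$, it suffices to show that $jy\in R_\n$ for all $j\in J$ and $\n\in\Max R$. This holds for $\n=\m$, since $B_\m=R_\m$, and it holds for the other $\n$ which are not linked. Let $\n$ be linked and suppose $jy\notin R_\n$. Then $(jy)^{-1}\in R_\n$, so $y=(jy^2)(jy)^{-1}\in B_\n$. This gives $jy\in JB_\n\subseteq R_\n$, a contradiction.
\end{proof}

\begin{claim}\label{c4}
No maximal ideal is linked.
\end{claim}

\begin{proof}[Proof of Claim {\rm\ref{c4}}]
Suppose that $\n$ is linked, and choose $u\in\m\setminus\n$. Then $uX_\m\ne(0)$, so $u$ is a unit of $A_\m$. Hence $uy\in R\setminus\m$ for some $y\in A$, and $y\notin B$. By Claim \ref{c3}, there is $j\in J$ such that $jy$ or $jy^2$ lies outside $R_\m$. Since $y^{-1}\in R_\m$, in either case $jy^2\notin R_\m$. Therefore $(jy^2)^{-1}\in R_\m$, and
$$u^2=(uy)^2\,j\,(jy^2)^{-1}\in jR_\m.$$
So $su^2\in J$ for some $s\in R\setminus\m$, and in particular $s\in JR_\n$. Multiplying $s$ by an element of $\n\setminus\m$, we may assume $s\in\n$.

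Since $\n$ is linked and $s\notin\m$, we have $sX_\n\ne(0)$, so $s$ is a unit of $A_\n$. The class of $s^{-2}$ belongs to $(0):_{X_\n}s^2=((0):_Xs^2)_\n\subseteq B_\n/R_\n$. Hence $s^{-1}=s\cdot s^{-2}\in JB_\n\subseteq R_\n$, contrary to $s\in\n$.
\end{proof}

By Claim \ref{c4}, $JA_\n\subseteq R_\n$ for all $\n\ne\m$. If also $JA_\m\subseteq R_\m$, then $A=R:_AJ=B$, contrary to $X_\m\ne(0)$. So some $j\in J$ is a unit of $A_\m$, and $s=jy\in R\setminus\m$ for some $y\in A$. For $\n\ne\m$ we get $sA_\n\subseteq jA_\n\subseteq R_\n$, which is (a).
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{general}}]
The implication (1) $\Rightarrow$ (2) follows from Proposition \ref{translate} and Theorems \ref{localglobal} and \ref{local}.

Assume (2) and put $X=A/R$. For each $\m$ with $X_\m\ne(0)$, choose $s_\m$ as in (a). The module $s_\m X$ vanishes at all maximal ideals other than $\m$, so $s_\m X\cong(s_\m X)_\m=X_\m$. The natural map $\bigoplus_\m s_\m X\to X$ is bijective, because it is so at every maximal ideal.

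Suppose further that $R$ is integrally closed in $\rmQ(R)$. Then $R_\m$ is integrally closed in $A_\m$. Let $A_\m/R_\m$ be nonzero and cocyclic, with socle $S/R_\m$. If $\m S\subseteq\m R_\m$, then $S$ is a ring which is finite over $R_\m$ and different from it, and this is impossible. So $R_\m\subseteq A_\m$ is valuative by Lemma \ref{principal}. Thus all the extensions $R_\m\subseteq A_\m$ are extremal, and (1) follows from Theorems \ref{local} and \ref{localglobal} and Proposition \ref{translate}.

The implication (2) $\Rightarrow$ (1) for Mori rings is part of Theorem \ref{mori} below.
\end{proof}

\section{The case where $R$ is a Mori ring}

Let $R$ be a Mori ring, and let $\calP_R$ be the set of reflexive prime ideals in $\calX_R$. We first characterize the surjectivity of $\rho$, and then its bijectivity.

\begin{thm}\label{mori}
The following conditions are equivalent.
\begin{enumerate}[{\rm (1)}]
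\item $\rho:\calX_R\to\calY_R$ is surjective.
\item Condition {\rm (2)} of Theorem {\rm\ref{general}} holds.
\item For every $\p\in\calP_R$, no ring lies strictly between $R$ and $\p:\p$.
\item Every $\p\in\calP_R$ is maximal, and either $\ell_R((\p:\p)/R)=1$, or $(\p:\p)/\p$ is a field and no field lies strictly between $R/\p$ and $(\p:\p)/\p$.
\end{enumerate}
Under these conditions, $\ell_R(A/R)<\infty$ for all $A\in\calY_R$.
\end{thm}

Two lemmas take the place of the Noetherian hypothesis. An \emph{annihilator submodule} of a module $X$ is one of the form $(0):_XI$ for an ideal $I$. An \emph{annihilator ideal} is one of the form $(0):_RN$ for a submodule $N$ of $X$. Taking annihilators gives an order-reversing bijection between these two families.

\begin{lem}\label{chain}
Let $a\in W$, let $M$ be an $R$-module with $R\subseteq M\subseteq a^{-1}R$, and put $X=M/R$.
\begin{enumerate}[{\rm (1)}]
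\item The annihilator ideals are reflexive. Both they and the annihilator submodules satisfy the ascending and descending chain conditions.
\item Every nonzero submodule of $X$ has an associated prime, and every prime annihilator ideal belongs to $\Ass_RX$.
\item If each $\m\in\Ass_RX$ is maximal and satisfies $\ell_R((0):_X\m)<\infty$, then $\ell_R(X)<\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The annihilator of a submodule $M'/R$ is the reflexive ideal $R:M'$, which contains $a$. This gives the ascending chain condition for annihilator ideals. The map $I\mapsto a(R:I)$ is an order-reversing injection from annihilator ideals to regular reflexive ideals, which gives the descending chain condition. Both conditions pass to annihilator submodules.

(2) An ideal which is maximal among the annihilators of the nonzero elements of a submodule is prime. By the descending chain condition, each annihilator ideal is a finite intersection of annihilators of elements. If it is prime, it equals one of them.

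(3) Let $N$ be maximal among the annihilator submodules of finite length. By the descending chain condition, $N=(0):_XI$ for a finitely generated ideal $I=(b_1,\dots,b_r)$. Thus $X/N$ embeds into $X^{\oplus r}$. If $N\ne X$, then by (2) the module $X/N$ has an associated prime $\m\in\Ass_RX$. Now $(0):_{X/N}\m$ is nonzero and embeds into $((0):_X\m)^{\oplus r}$. Its inverse image $(0):_X\m I$ is an annihilator submodule of finite length strictly containing $N$, a contradiction.
\end{proof}

\begin{lem}\label{ass}
If $\p\in\calP_R$, then $\p\in\Ass_R((\p:\p)/R)$. Conversely, $\Ass_R(A/R)\subseteq\calP_R$ for all $A\in\calY_R$.
\end{lem}

\begin{proof}
For $\p\in\calP_R$, the annihilator of $(\p:\p)/R$ is $R:(R:\p)=\p$. So the first assertion follows from Lemma \ref{chain} (2).

Let $A\in\calY_R$, and let $\p=R:_Ry$ be prime, where $y\in A$. Then $\p$ is regular and reflexive. Suppose that it is not a trace ideal, so that $zt\in R\setminus\p$ for some $z\in R:\p$ and $t\in\p$. Then $t$ is a unit of $\rmQ(R)_\p$, and $\p R_\p=tR_\p$. Since $ty\in R$ and $y\notin R_\p$, the element $ty$ is a unit of $R_\p$. Hence $t^{-1}\in A_\p$. The modules $((0):_{A/R}t^n)_\p=t^{-n}R_\p/R_\p$ therefore increase strictly with $n$, contrary to Lemma \ref{chain} (1).
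\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{mori}}]
The implication (1) $\Rightarrow$ (2) was proved in Section 4, and (4) $\Rightarrow$ (3) follows from Lemma \ref{minimal}.

(2) or (3) $\Rightarrow$ (4). Let $\p\in\calP_R$ and $A=\p:\p$. Under (3) the extension $R\subseteq A$ is separated. So, by Theorems \ref{localglobal} and \ref{local}, Condition (b) holds for $A$ at every maximal ideal in either case. Choose a maximal ideal $\m\supseteq\p$. By Lemma \ref{ass}, $(R/\p)_\m$ embeds into $A_\m/R_\m$, and every element of $\m\setminus\p$ acts injectively on it. Corollary \ref{zerodivisor} shows that $\p=\m$.

Now $A/R=A_\m/R_\m$ is a nonzero vector space over $R/\m$. If it is cocyclic, it has length one. If $R_\m\subseteq A_\m$ is extremal with intermediate ring $V$, then $A_\m=V$, because no element of $\m A_\m=\m R_\m$ is a unit of $A_\m$. In this case $A/\m=V/\m R_\m$ is a field of the required kind.

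(4) $\Rightarrow$ (1). Let $A\in\calY_R$ and $X=A/R$. Each $\m\in\Ass_RX$ lies in $\calP_R$, so it is maximal. Moreover $(0):_X\m\subseteq(\m:\m)/R$ has finite length by Lemma \ref{minimal}. Hence $\ell_R(X)<\infty$ by Lemma \ref{chain} (3). In particular (a) holds, and by Theorem \ref{localglobal} it suffices to show that $R_\m\subseteq A_\m$ is separated for each $\m\in\Ass_RX$.

Put $B=\m:\m=R:\m$. If $\ell_R(B/R)=1$, then $X_\m$ is cocyclic, and Theorem \ref{local} (2) applies. Otherwise $B/\m$ is a field and $[R,B]=\{R,B\}$. Since $A\cap B\ne R$, we have $B\subseteq A$. Suppose $A_\m\ne B_\m$. Then there is $y\in A\setminus B$ with $\m y\subseteq B$. The ideal $\m y$ of $B$ is not contained in $\m$, because $y\notin\m:\m$. So $1\in\m+\m y\subseteq\m A$, which is impossible since $A$ is finite over $R$. Thus $A_\m=B_\m$. The extension $R_\m\subseteq A_\m$ has no proper intermediate ring, so it is separated.
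\end{proof}

\begin{cor}\label{noeth}
Let $R$ be Noetherian. Then $\rho$ is surjective if and only if every regular prime ideal $\p$ with $\depth R_\p=1$ satisfies one of the following.
\begin{enumerate}[{\rm (i)}]
\item $R_\p$ is a DVR.
\item $\p$ is maximal and $\ell_R(\Ext^1_R(R/\p,R))=1$.
\item $\p$ is maximal, $(\p:\p)/\p$ is a field, and no field lies strictly between $R/\p$ and $(\p:\p)/\p$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $\p$ be a regular prime ideal, so that $(R:\p)/R\cong\Ext^1_R(R/\p,R)$. The ideal $\p$ is reflexive if and only if it is the annihilator of this module, that is, if and only if $\depth R_\p=1$. It is a trace ideal if and only if $\p(R:\p)\subseteq\p$, that is, if and only if $R_\p$ is not a DVR (see also \cite[Proposition 2.2]{Ku}). Now apply Theorem \ref{mori}.
\end{proof}

We turn to bijectivity, for an arbitrary Mori ring $R$.

\begin{thm}\label{bij}
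The following assertions hold.
\begin{enumerate}[{\rm (1)}]
\item If $\rho$ is injective, then every regular prime ideal of $R$ is maximal.
\item $\rho$ is bijective if and only if it is surjective and every regular prime ideal is maximal. In this case $R/aR$ is Artinian for all $a\in W$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $a\in W$ and $b\in R$. The ideals $U_k=aR:_Rb^k=a(R:(a,b^k))$ form an ascending chain of regular reflexive ideals. Choose $n$ with $U_k=U_n$ for all $k\ge n$, and put $U=U_n$ and $I=(a,b^{2n+1})$. Then $R:I=a^{-1}U$. Since $b^nU\subseteq aR$, the trace of $I$ satisfies
$$I(R:I)=U+b^{2n+1}a^{-1}U\subseteq U+b^{n+1}R.$$
This trace belongs to $\calX_R$, so it is reflexive by Proposition \ref{translate}. As it contains $I$, it contains $R:(R:I)=aR:U$, and hence $b^n$. Therefore $b^n(1-br)\in U$ for some $r\in R$, and $b^{2n}(1-br)\in aR$. Consequently, if a prime ideal $\p$ contains $a$ but not $b$, then $b$ is invertible modulo $\p$. As $b$ is arbitrary, every prime ideal containing $a$ is maximal.

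(2) The conditions are necessary by (1). Assume that they hold. Let $a\in W$ and $X=a^{-1}R/R\cong R/aR$. Each $\m\in\Ass_RX$ is maximal and reflexive. If $\m\in\calP_R$, then $(R:\m)/R$ has finite length by Theorem \ref{mori}. If not, then $\m$ is invertible and $(R:\m)/R$ has length one. So $R/aR$ has finite length by Lemma \ref{chain} (3).

Let $I\in\calX_R$, choose $a\in I\cap W$, and put
$$I'=R:(R:I)=aR:_R(aR:_RI).$$
By Proposition \ref{translate} it suffices to show that $I_\m=I'_\m$ for each maximal ideal $\m\supseteq I$. Such an $\m$ is associated to $R/aR$, hence reflexive. If $\ell_R((R:\m)/R)=1$, then $(R/aR)_\m$ is an Artinian Gorenstein ring. Its ideals equal their double annihilators, so $I_\m=I'_\m$.

Otherwise $\m\in\calP_R$, and $B=\m:\m=R:\m$ is a finite $R$-algebra in which $\m$ is a maximal ideal. Put $A=R:I=I:I$. Then $B\subseteq A$, so $I$ is an ideal of $B$. The $R$-module $B/aB$ has finite length and maps onto $B/\m$, so $\m$ is associated to it. This means $B:\m\ne B=\m:\m$, whence $\m(B:\m)=B$.

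The ideal $\fka=I(B:\m)$ of $B$ thus satisfies $I=\m\fka$. If $\fka\subseteq\m$, then $B:\m\subseteq A$ and $1\in\m A$. This is impossible, since $A$ is finite over $R$ by Theorem \ref{mori}. So $\fka+\m=B$, and $\fka_\m=B_\m$ by Nakayama's lemma. Hence $I_\m=\m R_\m$. Since $I\subseteq I'\subseteq\m$, we conclude that $I_\m=I'_\m$.
\end{proof}

For a one-dimensional Cohen--Macaulay local ring, Condition (ii) of Corollary \ref{noeth} is the Gorenstein property. Condition (iii) says that $B=\m:\m$ is local with maximal ideal $\m$, which makes $B$ a DVR, and that no field lies strictly between $R/\m$ and $B/\m$. So Theorem \ref{GIK} is recovered, and its hypotheses turn out to be forced by bijectivity.

\begin{cor}
Let $R$ be a Noetherian local ring of positive depth. Then $\rho$ is bijective if and only if $R$ is Cohen--Macaulay of dimension one and satisfies one of the two alternatives in Theorem {\rm\ref{GIK}}.
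\end{cor}

\begin{proof}
If $\rho$ is injective and $a$ is a non-unit in $W$, then $\dim R/aR=0$ by Theorem \ref{bij}, so $\dim R=1$. The rest was explained above.
\end{proof}

\section{Examples}

We first show that Conditions (ii) and (iii) of Corollary \ref{noeth} occur in higher dimension.

\begin{ex}
Let $S=K[[X_1,\dots,X_d]]$, where $K$ is a field and $d\ge2$, and let $\n$ be the maximal ideal of $S$.
\begin{enumerate}[{\rm (1)}]
\item Let $\q$ be an $\n$-primary ideal and $R=\{(f,g)\in S\times S\mid f-g\in\q\}$. Then $\rho$ is surjective if and only if $S/\q$ is Gorenstein.
\item Let $k\subsetneq K$ be a finite field extension without proper intermediate fields, and let $R=k+\n$. Then $\rho$ is surjective, and $\Ext^1_R(k,R)$ has length $[K:k]-1$.
\end{enumerate}
In both cases $R$ is a Noetherian local ring of dimension $d$ and depth one, and $\rho$ is not injective.
\end{ex}

\begin{proof}
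The normalization $\overline R$ is $S\times S$ in (1) and $S$ in (2). The module $\overline R/R$ is $S/\q$ and $K/k$, respectively. By Lemma \ref{ass}, $\calP_R$ consists of the maximal ideal $\m$ of $R$. In (1), the module $(\m:\m)/R$ is the socle of $S/\q$, and $(\m:\m)/\m$ is not a field because $R$ and $\overline R$ have the same residue fields. In (2) we have $\m:\m=S$. Now apply Theorems \ref{mori} and \ref{bij}.
\end{proof}

The next example shows that the converse in Theorem \ref{general} needs a hypothesis. It gives two rings with the same normalization and the same conductor, both satisfying (a) and (b), such that $\rho$ is surjective for only one of them.

\begin{ex}\label{lambda}
Let $L$ be the field of algebraic numbers and $V=L[[t]]$. Let $\lambda:L\to\QQ$ be a nonzero $\QQ$-linear map with kernel $H$, and put
$$R=\QQ+Ht+t^2V.$$
Then $R$ is a one-dimensional local domain with $\calY_R=[R,V]$. The module $V/R$ is cocyclic, the extension $R\subseteq V$ is not extremal, and every finitely generated module between $R$ and $V$ is reflexive. Moreover, the following hold.
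\begin{enumerate}[{\rm (1)}]
\item For a suitable $\lambda$, the map $\rho$ is not surjective.
\item If $\lambda$ is the normalized trace, then $\rho$ is surjective, but some module between $R$ and $V$ is not reflexive.
\end{enumerate}
\end{ex}

\begin{proof}
The DVR $V$ is integral over $R$ and $t^2V\subseteq R$. So $R$ is a one-dimensional local domain and $\calY_R=[R,V]$. The maximal ideal of $R$ does not annihilate $V/R$, so the integral extension $R\subseteq V$ is not extremal.

For a $\QQ$-subspace $U$ of $L$, put $U^\perp=\{c\in L\mid\lambda(cU)=0\}$. The form $(c,c')\mapsto\lambda(cc')$ is nondegenerate, so $U^{\perp\perp}=U$ when $U$ is finite-dimensional. In particular $H^\perp=\QQ$.

Let $y\in V$ have constant term $c\notin\QQ$. There is $h\in H$ with $\lambda(hc)\ne0$, and then $hty\in tV\setminus R$. Since $(\QQ+tV)/R$ is simple, every $R$-module $M$ with $R\subsetneq M\subseteq V$ contains $tV$. So $V/R$ is cocyclic, and $M=U+tV$ for a subspace $U\supseteq\QQ$. The largest $V$-submodule of $R$ is $t^2V$, and comparing coefficients of $t$ gives
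$$R:(U+tV)=U^\perp t+t^2V,\qquad R:(U^\perp t+t^2V)=U^{\perp\perp}+tV.$$
Thus $M$ is reflexive if and only if $U=U^{\perp\perp}$, and this holds when $M$ is finitely generated. Also, $M$ is a ring if and only if $U$ is a subfield of $L$.

(1) Let $F$ be the field of real algebraic numbers, and enumerate $L\setminus\{0\}=\{c_1,c_2,\dots\}$. Each $c_iF$ has infinite dimension over $\QQ$, so we can choose $f_i\in F$ inductively such that the elements $c_if_i$ are linearly independent. Take $\lambda$ with $\lambda(c_if_i)=1$ for all $i$. Then $F^\perp=(0)$, so the ring $F+tV$ is not reflexive.

(2) For a subfield $F$ of $L$, let $\tau_F(c)$ be the average of the conjugates of $c$ over $F$. Then $\tau_F:L\to F$ is an $F$-linear retraction, $\lambda=\tau_\QQ$, and $\lambda\circ\tau_F=\lambda$. Hence $L=F\oplus\Ker\tau_F$ is an orthogonal decomposition, and nondegeneracy gives $F^{\perp\perp}=F$. So every member of $\calY_R$ is reflexive.

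On the other hand, a hyperplane $U$ with $U=U^{\perp\perp}$ has the form $(\QQ c)^\perp$ for some $c\in L$. There are only countably many of these, whereas uncountably many hyperplanes of $L$ contain $\QQ$.
\end{proof}

Finally, even the bijectivity of $\rho$ does not force the intermediate modules of a non-extremal extension to be reflexive.

\begin{ex}
Let $p$ be a prime number, $D'=\QQ[[x]]$, $P=xD'$, and $D=\ZZ_{(p)}+P$. Put $R=D[\eps]$ with $\eps^2=0$. Then $\rho$ is bijective. However, $A=D'+x^{-1}D'\eps$ belongs to $\calY_R$, the extension $R\subseteq A$ is not extremal, and some module between $R$ and $A$ is not reflexive.
\end{ex}

\begin{proof}
The ring $D$ is a valuation domain. Its nonzero fractional ideals have the form $aD$ or $aD'$, and they are reflexive because $D:D'=P$ and $D:P=D'$. Call an $R$-module \emph{split} if it has the form $J_1+J_2\eps$ with nonzero fractional ideals $J_1\subseteq J_2$ of $D$. Its dual is $(D:J_2)+(D:J_1)\eps$, so split modules are reflexive. To prove that $\rho$ is bijective, we show that all members of $\calY_R$ and $\calX_R$ are split.

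Let $T\in\calY_R$ and $a+b\eps\in T$. If $a\in D$, then $b\eps\in T$. Otherwise $a^{-1}\in D$, so $a^{-1}b\eps=a^{-1}(a+b\eps)-1\in T$, and multiplying by $a+b\eps$ gives $b\eps\in T$. Thus $T$ is split.

Let $I\in\calX_R$. Let $J_1$ be its image in $R/\eps R=D$, and put $J_2=\{b\in D\mid b\eps\in I\}$. Since $(D:J_1)\eps\subseteq R:I=I:I$, we have $J_2\supseteq J_1(D:J_1)\supseteq P$. Sending $a$ to the class of $b$, for $a+b\eps\in I$, defines a $D$-linear map $J_1\to D/J_2$, and $I$ is split if this map is zero. If $J_1$ is principal, then $J_2=D$. Otherwise $J_1=pJ_1$, while $D/J_2$ is a quotient of $\ZZ_{(p)}$ and has no nonzero $p$-divisible submodule. In both cases the map is zero.

In an extremal extension of $R$ every nilpotent element lies in $R$. As $x^{-1}\eps\in A\setminus R$, the extension $R\subseteq A$ is not extremal. Choose a $p$-adic integer $\alpha\in\ZZ_p\setminus\QQ$ and put
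$$M=\{a+x^{-1}b\eps\mid a,b\in D',\ \ b(0)-\alpha\,a(0)\in\ZZ_p\}.$$
This is an $R$-module with $R\subseteq M\subsetneq A$, and every $a\in D'$ occurs in some element of $M$.

Let $c+d\eps\in R:M$. Then $cD'\subseteq D$, so $c=xc'$ with $c'\in D'$. Moreover $c'b+da\in D$ whenever $a+x^{-1}b\eps\in M$. Taking $a\in P$ and $b=0$ gives $d\in D'$. Taking $a=0$ and $b=1$ gives $c'(0)\in\ZZ_{(p)}$. It follows that $(c'(0)\alpha+d(0))\QQ\subseteq\ZZ_p$. Hence $c'(0)\alpha+d(0)=0$, and so $c'(0)=d(0)=0$. Therefore $R:M=xP+P\eps=R:A$, and $M$ is not reflexive.
\end{proof}

\end{document}
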